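\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\ee{{\mathrm e}}
\def\ii{{\mathrm i}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\fb{{\mathfrak b}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[NLS equations and $\sigma$ functions of arbitrary genus]
{Nonlinear Schr\"odinger equations in terms of $\sigma$ functions of arbitrary genus: reality conditions and amplitudes}
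\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic solutions of the nonlinear Schr\"odinger equation come from a differential relation for a quotient of Weierstrass sigma functions. Matsutani extended this relation to certain hypersurfaces in hyperelliptic Jacobians of genera two and three. In this paper, we treat every genus, every number of components and every choice of focusing and defocusing signs. We determine exactly when the Baker functions solve the equation, and exactly when such a solution is real and regular. We then show that the intensities of the components fill a compact convex set, and we obtain exact formulae for the extreme values of their signed sum. In the focusing case we bound the amplitude by the imaginary parts of the branch points, with the best constant. This extends the theorem of Bertola and Tovbis on the scalar equation to the Manakov system and to any number of components.
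\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies the solutions, in terms of $\sigma$ functions, of the $n$-component nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:NLS}
\ii\partial_t\Psi_j+\partial_s^2\Psi_j+2\Big(\sum_{k=1}^n\varepsilon_k|\Psi_k|^2\Big)\Psi_j=0,
\qquad j=1,\dots,n,
\end{equation}
of signature $\varepsilon\in\{\pm1\}^n$. We write $s$ for the space variable. The equation is called focusing when all $\varepsilon_k=1$, and the case $n=2$ is the Manakov system. Its complex form is the differential relation
\begin{equation}\label{eq:cNLS}
\begin{split}
\ii\partial_tq_j+\partial_s^2q_j+2\Big(\sum_kq_kq_k^*\Big)q_j&=0,\\
-\ii\partial_tq_j^*+\partial_s^2q_j^*+2\Big(\sum_kq_kq_k^*\Big)q_j^*&=0.
\end{split}
\end{equation}
As Section 2 recalls, in genus one \eqref{eq:cNLS} follows from the Lam\'e equation and the addition formula for $\sigma$. Matsutani \cite{M} obtained a relation of this kind for $n=1$ and hyperelliptic curves of genus $g=2,3$, at the points of certain hypersurfaces of the Jacobian. He left three problems open: general genus, the effect of the restriction to a hypersurface, and the reality conditions.

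Theta function solutions of the scalar equation were constructed by Its and Kotlyarov \cite{IK} and by Previato \cite{Pr}; see \cite{BBEIM}. For several components, Eilbeck, Enolskii and Kostov \cite{EEK} found special solutions in Kleinian functions. Elgin, Enolski and Its \cite{EEI} treated the Manakov system, and Wright \cite{W13} settled the reality conditions for its elliptic solutions. The closest general result is that of Kalla \cite{Ka}. She constructed solutions of \eqref{eq:cNLS} from any curve with a meromorphic function of degree $n+1$, and gave conditions for reality and smoothness. The corresponding conditions for the KP equation are due to Dubrovin and Natanzon \cite{DN}.

For $n=1$ the size of these solutions is also understood. Bertola and Tovbis \cite{BT} proved that the maximal amplitude in the focusing case is the sum of the imaginary parts of the branch points in the upper half plane, and they found the defocusing analogue. Wright gave another proof \cite{W19} and has recently treated the modified KdV and sine-Gordon equations \cite{W26a,W26b}. All of these proofs use a two-sheeted spectral curve. We know of no corresponding result in general genus for $n\ge2$, where the curve has $n+1$ sheets.

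We work with a smooth curve $X$ of any genus $g\ge1$, hyperelliptic or not, and prove the following.
\begin{enumerate}
\item The Baker functions at points $A_1,\dots,A_n$, with base point $A_0$, solve \eqref{eq:cNLS} along one orbit in the Jacobian if and only if they do so along every orbit. This happens exactly when $A_0,\dots,A_n$ are the poles of a meromorphic function $z$ with the appropriate principal parts (Theorem \ref{thm:rel}). In particular the hypersurfaces of \cite{M} contain no orbit, while moving the base point off the branch points removes the restriction in every genus (Corollaries \ref{cor:infty} and \ref{cor:scalar}).
\item We give necessary and sufficient conditions for a single such solution to be real and regular, for each signature (Theorem \ref{thm:real}).
\item The values of $(|\Psi_1|^2,\dots,|\Psi_n|^2)$ over these solutions form a linear image of a compact convex set of differentials. The maximum and the minimum of $\sum\varepsilon_j|\Psi_j|^2$ are given exactly by extremal problems for meromorphic functions of degree at most $g+1$ (Theorem \ref{thm:range}).
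\item In the focusing case,
\begin{equation}\label{eq:bound}
\Big(\sum_{j=1}^n|\Psi_j(s,t)|^2\Big)^{1/2}\le
\fb:=\sum_{\im E>0}\Big(1-\frac1{m_E}\Big)\im E ,
\end{equation}
where $E$ runs over the distinct critical values of $z$ and $m_E$ is the largest ramification index over $E$ (Theorem \ref{thm:bound}). For no $n$ can $\fb$ be replaced by a smaller constant multiple of it (Corollary \ref{cor:sharp}).
\end{enumerate}
For $n=1$, \eqref{eq:bound} is the bound of \cite{BT}, whose spectral parameter is $z/2$.

We note that the existence part of (1) is Kalla's theorem written with $\sigma$ functions, and that the sufficiency part of (2) is known in substance \cite{DN,Ka}. We include short proofs because we need the formulae. The new statements are the converse in (1), the necessity in (2), and (3) and (4). The necessity in (2) is derived from the regularity of one solution on one line, whereas the earlier converse statements known to us assume regularity on a whole real torus.

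The plan is as follows. Section 2 describes the genus one case. Sections 3 and 4 fix the notation for the sigma functions and recall the addition formulae. Section 5 develops the Baker function. Sections 6, 7 and 8 treat the differential relation, the reality conditions and the amplitudes.

\section{Genus one case}

This section shows the mechanism for the Weierstrass functions. Put
$$
\psi(v)=\ee^{\ii s\zeta(v)-\ii t\wp(v)}\frac{\sigma(u-\ii s+v)}{\sigma(u-\ii s)\sigma(v)},\qquad
\psi^*(v)=\ee^{-\ii s\zeta(v)+\ii t\wp(v)}\frac{\sigma(u-\ii s-v)}{\sigma(u-\ii s)\sigma(v)},
$$
and $U=\wp(u-\ii s)$. The Lam\'e equation and the addition formula read
$$
(\ii\partial_t+\partial_s^2+2U)\psi=0,\qquad \psi(v)\psi^*(v)=\wp(v)-U .
$$
Hence $U-\sum_jc_j\psi(v_j)\psi^*(v_j)$ is a constant $\gamma$ precisely when $1+\sum c_j=0$. This says that $z(v)=\zeta(v)+\sum c_j\zeta(v-v_j)$ is an elliptic function. In that case $q_j=\ee^{-2\ii\gamma t}\psi(v_j)$ and $q_j^*=c_j\ee^{2\ii\gamma t}\psi^*(v_j)$ solve \eqref{eq:cNLS}.

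Suppose that $e_3<e_2<e_1$ are real, with half periods $\omega'>0$ and $\omega''\in\ii\RR_{>0}$. The potential $U$ is real and regular when $u\in\omega'+\ii\RR$, and then it ranges over $[e_2,e_1]$. This interval is also the set of those $U$ for which the differential $(\wp(v)-U)\,dv$ is nonnegative on the oriented boundary of the annulus $0<\im v<\im\omega''$. It is this second description that extends to higher genus.

\section{The curve $X$ and sigma functions}

\subsection{Geometrical setting}
Let $X$ be a compact Riemann surface of genus $g\ge1$ with a canonical homology basis $\{\alpha_j,\beta_j\}$. Let $\nu={}^t(\nu_1,\dots,\nu_g)$ be a basis of holomorphic differentials, with period matrices $2\omega',2\omega''$, period lattice $\Gamma$ and Jacobian $J=\CC^g/\Gamma$. By a sigma function we mean
$$
\sigma(u)=\gamma_0\exp\big(-\tfrac12\,{}^tu\kappa u\big)\,
\theta[\delta]\big((2\omega')^{-1}u;\ \omega'^{-1}\omega''\big),
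$$
where $\gamma_0\neq0$, $\kappa$ is a symmetric matrix and $\delta$ is a half-integer characteristic. It is even or odd. We put $\wp_{ij}=-\partial_{u_i}\partial_{u_j}\log\sigma$. For $V,D\in\CC^g$ we write $\partial_V=\sum V_i\partial_{u_i}$ and $\wp_{VD}=\sum\wp_{ij}V_iD_j$.

For points $P,Q$ of the universal covering let $v=\int_Q^P\nu$. Let $\cE(P,Q)$ be the prime form of \cite{Fay} multiplied by $\exp(-\frac12{}^tv\kappa v)$. It is skew-symmetric, and we choose its sign so that in a local parameter
$$
\cE(P,Q)=\frac{(\xi-\xi')\big(1+O((\xi-\xi')^2)\big)}{\sqrt{d\xi}\sqrt{d\xi'}},\qquad \xi=\xi(P),\quad\xi'=\xi(Q).
$$
Then $B(P,Q)=d_Pd_Q\log\cE(P,Q)$ is a symmetric bidifferential on $X$.

At each marked point we fix a lift to the universal covering, a local parameter $\xi$ and a branch of $\sqrt{d\xi}$. The value of a differential or a half-differential at that point means the value of its coefficient.

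\subsection{Hyperelliptic curves}\label{ss:hyp}
For $y^2=f(x)=\sum_{i=0}^{2g+1}\lambda_ix^i$ with $\lambda_{2g+1}=1$, we take
$$
\nu_i=\frac{x^{i-1}dx}{2y},\qquad
\nu^{\rm II}_i=\sum_{k=i}^{2g-i}(k+1-i)\lambda_{k+1+i}\frac{x^kdx}{2y},
$$
and Klein's sigma function, as in \cite{M}. Put
$\cF(x,x')=\sum_{i=0}^g(xx')^i\big(2\lambda_{2i}+\lambda_{2i+1}(x+x')\big)$.
For $P=(x,y)$ and $Q=(x',y')$, the bidifferential is then algebraic \cite{Ba,BEL}:
\begin{equation}\label{eq:Klein}
\begin{split}
B(P,Q)&=\frac{\cF(x,x')+2yy'}{(x-x')^2}\frac{dx\,dx'}{4yy'}\\
&=d_P\Big(\frac{y+y'}{x'-x}\Big)\frac{dx'}{2y'}+\sum_i\nu_i^{\rm II}(P)\nu_i(Q).
\end{split}
\end{equation}

\section{The addition formulae}

In this section we state the classical facts that we use. For $\sigma(u)\neq0$, the Szeg\H o kernel is
$$
S_u(P,Q)=\frac{\sigma\big(u+\int_Q^P\nu\big)}{\sigma(u)\,\cE(P,Q)}=-S_{-u}(Q,P).
$$
As a function of $P$, it is a meromorphic section of a line bundle $L_u$ of degree $g-1$ that does not depend on $Q$. Its only pole is a simple one at $P=Q$. The map $u\mapsto L_u$ is an affine isomorphism $J\to{\rm Pic}^{g-1}(X)$, and $L_u\otimes L_{-u}$ is the canonical bundle. By Riemann's theorem, $\sigma(u)\ne0$ if and only if $H^0(L_u)=0$.

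\begin{proposition}[{Fay \cite[Chapter II]{Fay}}]
For $\sigma(u)\ne0$,
\begin{gather}
-S_u(P,Q)S_u(Q,P)=B(P,Q)-\sum_{i,j}\wp_{ij}(u)\nu_i(P)\nu_j(Q),\label{eq:add1}\\
S_u(P,A)S_u(A,Q)=\Big(d_A\log\frac{\cE(A,Q)}{\cE(A,P)}-\sum_i\nu_i(A)\partial_{u_i}\Big)S_u(P,Q).\label{eq:add2}
\end{gather}
\end{proposition}

Fay states these for $\kappa=0$. The terms containing $\kappa$ cancel in each formula.

\section{Baker function for $X$}

Fix a base point $A_0$ with local parameter $\xi$. Define $V,W\in\CC^g$, a constant $B_0$ and Abelian integrals $p,r$ by the following expansions in $\xi=\xi(A)$ at $A_0$:
\begin{gather*}
\nu(A)=(V+W\xi+\cdots)d\xi,\qquad B(A,A_0)=(\xi^{-2}+B_0+\cdots)d\xi,\\
-d_A\log\cE(A,P)=(p(P)+r(P)\xi+\cdots)d\xi .
\end{gather*}
We have $dp=-B(\cdot,A_0)$ and $p=\xi^{-1}-B_0\xi+\cdots$ at $A_0$. We add a constant to $r$ so that $r=\xi^{-2}+O(\xi)$ there.

\begin{definition}
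Let $\sigma(u)\neq0$. Put $u(s,t)=u-\ii sV+\ii tW$ and $\vartheta=\ii sp-\ii tr$. The Baker function, its dual and their kernel are
\begin{gather*}
\psi(P)=\ee^{\vartheta(P)}S_{u(s,t)}(P,A_0),\qquad
\psi^*(P)=-\ee^{-\vartheta(P)}S_{u(s,t)}(A_0,P),\\
K(P,Q)=\ee^{\vartheta(P)-\vartheta(Q)}S_{u(s,t)}(P,Q).
\end{gather*}
We also put
$$
U=\wp_{VV}(u(s,t))-B_0,\qquad \Omega_u=B(\cdot,A_0)-\sum_{i,j}\wp_{ij}(u)V_j\,\nu_i .
$$
\end{definition}

These are the Baker--Akhiezer functions of \cite{Kr} and the kernel of \cite{GO}. The change $(u,s,t)\mapsto(-u,-s,-t)$ exchanges $\psi$ and $\psi^*$. We denote by $\cD_u$ the zero divisor of $S_u(\cdot,A_0)$. It has degree $g$, it does not contain $A_0$, and $L_u\cong\cO(\cD_u-A_0)$.

Formula \eqref{eq:add1} gives
\begin{gather}
\psi\psi^*=\Omega_{u(s,t)}=\big(\xi^{-2}-U+O(\xi)\big)d\xi\quad\text{at }A_0,\label{eq:Omega}\\
\dv\Omega_u=\cD_u+\cD_{-u}-2A_0,\label{eq:div}
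\end{gather}
and \eqref{eq:add2} at $A=A_0$ gives
\begin{equation}\label{eq:Ks}
\partial_sK(P,Q)=-\ii\,\psi(P)\psi^*(Q).
\end{equation}

\begin{lemma}\label{lem:uniq}
The functions $\psi$ and $K(\cdot,Q)$, for all $(s,t)$, are sections of one and the same line bundle on $X\setminus\{A_0\}$. Let $\Phi$ be a linear combination of them and of their derivatives in $s$ and $t$, taken at a fixed $(s,t)$ with $\sigma(u(s,t))\ne0$, with coefficients meromorphic on $X$. If $\ee^{-\vartheta}\Phi$ has no pole, then $\Phi=0$. The same holds for $\psi^*$ and $K(Q,\cdot)$, with $-\vartheta$ in place of $\vartheta$.
\end{lemma}

\begin{proof}
By \eqref{eq:add2}, $\partial_s\log K$ and $\partial_t\log K$ are multiples of the first two Taylor coefficients at $A=A_0$ of $S(P,A)S(A,Q)/S(P,Q)$, where $S=S_{u(s,t)}$. They are therefore single-valued in $P$. So is $\psi(P)/K(P,Q)$, which proves the first assertion. Consequently $\ee^{-\vartheta}\Phi$ is a section of $L_{u(s,t)}$, and $H^0(L_{u(s,t)})=0$.
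\end{proof}

\begin{proposition}\label{prop:lin}
We have $(\ii\partial_t+\partial_s^2+2U)\psi=0$ and $(-\ii\partial_t+\partial_s^2+2U)\psi^*=0$.
\end{proposition}

\begin{proof}
Near $A_0$,
\begin{equation}\label{eq:exp}
\psi=\ee^{\ii s/\xi-\ii t/\xi^2}\,\xi^{-1}\big(1+\chi\xi+O(\xi^2)\big)\sqrt{d\xi},
\end{equation}
where $\chi=(\partial_V\log\sigma)(u(s,t))-\ii B_0s+{\rm const}\cdot t$. Thus $\partial_s\chi=\ii U$. The coefficient of $\xi^{-1}$ in $\ee^{-\vartheta}(\ii\partial_t+\partial_s^2+2U)\psi$ is $2\ii\partial_s\chi+2U=0$, and there is no pole of higher order. Lemma \ref{lem:uniq} gives the first equation, and the second follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:nonzero}
For $P\ne A_0$ and $t=0$, neither $\psi(P)$ nor $\psi^*(P)$ vanishes identically in $s$.
\end{lemma}

\begin{proof}
At $s=0$, the section $\partial_s^m\psi$ of $L_u$ has a pole of order exactly $m+1$ at $A_0$ and no other pole. For $0\le m\le g$ these sections form a basis of $H^0(L_u((g+1)A_0))$. This bundle has degree $2g$, so it has no base point.
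\end{proof}

Since $J$ is a compact group, there are real numbers $s_k\to+\infty$ with $\ii s_kV\to0$ in $J$. We call them return times. Let $H$ be the unique real harmonic function on $X\setminus\{A_0\}$ with $H=-\im(1/\xi)+o(1)$ at $A_0$.

\begin{lemma}\label{lem:rec}
Fix distinct points $P,Q\ne A_0$, with lifts and local parameters. There is a $\Gamma$-periodic function $N$, continuous where $\sigma\ne0$, such that for $t=0$ and real $s$,
$$
|K(P,Q)|=\ee^{s(H(P)-H(Q))}N(u-\ii sV).
$$
\end{lemma}

\begin{proof}
For $l\in\Gamma$ we have $\sigma(u+l)=\sigma(u)\exp(\ell(l)\cdot u+c(l))$, with $\ell$ additive in $l$. Extend $\ell$ to an $\RR$-linear map of $\CC^g$. Then $\widehat S_u=\ee^{-\ell(u)\cdot v}S_u$ is $\Gamma$-periodic in $u$, and
$$
K(P,Q)=\exp\Big(s\int_Q^P\varpi+\ell(u)\cdot v\Big)\widehat S_{u-\ii sV}(P,Q),
\qquad \varpi=\ii\,dp-\ell(\ii V)\cdot\nu .
$$
When $P$ goes round a cycle with period $l$, the quotient $\widehat S_{u+d}/\widehat S_u$ is multiplied by $\exp(\ell(l)\cdot d-\ell(d)\cdot l)$. This factor is continuous, nonzero and $\Gamma$-periodic in $d$, so its modulus is bounded above and below. The multipliers of $K$ do not depend on $s$, by Lemma \ref{lem:uniq}. Hence all periods of $\varpi$ are imaginary, and $\re\int_Q^P\varpi=H(P)-H(Q)$.
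\end{proof}

\section{The algebraic differential relation of general genus}

\subsection{General curves}
Let $A_0,A_1,\dots,A_n$ be distinct marked points, with $n\ge1$. For nonzero constants $c_j$ and a constant $\gamma$, put
\begin{equation}\label{eq:q}
q_j=\ee^{-2\ii\gamma t}\psi(A_j),\qquad q_j^*=c_j\ee^{2\ii\gamma t}\psi^*(A_j).
\end{equation}
Our first main theorem shows that no choice of a special orbit in $J$ produces additional solutions.

\begin{theorem}\label{thm:rel}
The following are equivalent.
\begin{enumerate}
\item[(a)] For some $\gamma$ and some $u$ with $\sigma(u)\ne0$, the functions \eqref{eq:q} satisfy \eqref{eq:cNLS} on a nonempty open subset of $\RR^2$.
\item[(b)] There is a meromorphic function $z$ on $X$ whose only poles are $A_0,\dots,A_n$, with principal parts $1/\xi$ at $A_0$ and $c_j/\xi$ at $A_j$.
\item[(c)] For some $\gamma$, the functions \eqref{eq:q} satisfy \eqref{eq:cNLS} identically for every $u$ with $\sigma(u)\ne0$.
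\end{enumerate}
In this case $\gamma$ is the coefficient of $\xi$ in the expansion of $z$ at $A_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:lin} and Lemma \ref{lem:nonzero}, \eqref{eq:cNLS} is equivalent to
\begin{equation}\label{eq:self}
U=\gamma+\sum_jc_j\,\Omega_{u(s,t)}(A_j).
\end{equation}
Under (b), this is the residue theorem for $z\,\Omega_{u(s,t)}$, by \eqref{eq:Omega}; compare \cite{DKMM,Ka}. So (b) implies (c), and (c) clearly implies (a).

Assume (a), and put $D=V+\sum c_j\nu(A_j)$. By the residue criterion for prescribed principal parts, (b) is equivalent to $D=0$. Equation \eqref{eq:self} says that $\wp_{VD}(u(s,t))$ is constant, and by analytic continuation this holds for all complex $(s,t)$. Differentiating in $s$ gives $\partial_DU=0$ on the orbit. Hence $\partial_D\psi$ satisfies the same linear equation as $\psi$, and
$$
\varphi(P):=\frac{\partial_D\psi}{\psi}
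=(\partial_D\log\sigma)\Big(u(s,t)+\int_{A_0}^P\nu\Big)-(\partial_D\log\sigma)(u(s,t))
$$
satisfies
\begin{equation}\label{eq:phi}
\ii\partial_t\varphi+\partial_s^2\varphi+2\big(\ii\xi^{-1}+O(\xi)\big)\partial_s\varphi=0
\end{equation}
near $A_0$. Write $\varphi=\sum_{m\ge1}\varphi_m\xi^m$. Each $\varphi_m$ is the value at $u(s,t)$ of a $\Gamma$-periodic function that is holomorphic where $\sigma\ne0$.

We use this periodicity in the manner of \cite{KS}. Suppose that $\varphi_1,\dots,\varphi_{m-1}$ are constant. The coefficient of $\xi^{m-1}$ in \eqref{eq:phi} gives $\partial_s\varphi_m=0$. The coefficient of $\xi^m$ then gives $2\partial_s\varphi_{m+1}=-\partial_t\varphi_m$, so $\varphi_{m+1}$ is an affine function of $s$. Along the return times, $\varphi_{m+1}(s+s_k,t)\to\varphi_{m+1}(s,t)$. The slope therefore vanishes, and $\varphi_m$ is constant. By induction, $\varphi$ does not depend on $(s,t)$.

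By Lemma \ref{lem:nonzero}, for each $P$ we can choose $s$ so that $\varphi$ is regular at $P$. Thus $\varphi+{}^tD\kappa\int_{A_0}^P\nu$ is an Abelian integral of the first kind. The transformation law of $\theta[\delta]$ shows that its $\alpha$-periods vanish and that its vector of $\beta$-periods is $-2\pi\ii(2\omega')^{-1}D$. An integral of the first kind with zero $\alpha$-periods is constant. Hence $D=0$.
\end{proof}

\subsection{Hyperelliptic curves}
Let $X$ be as in Section \ref{ss:hyp}. First take $A_0=\infty$ and $x=\xi^{-2}$, with the sign of $\xi$ chosen so that $V={}^t(0,\dots,0,1)$. Then $W=0$, and up to a factor independent of $s$, $\psi$ is the Baker function of \cite{M} along a $u_g$-line. By \eqref{eq:Klein},
$$
\Omega_u=F(x;u)\frac{dx}{2y},\qquad F(x;u)=x^g-\sum_i\wp_{gi}(u)x^{i-1}.
$$
For a fixed point $(\tilde x,\tilde y)$, each of the restrictions in the two main theorems of \cite{M} has the form
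\begin{equation}\label{eq:restr}
F(\tilde x;u)=C_1\wp_{gg}(u)+C_2,\qquad C_1\ne0 .
\end{equation}

\begin{corollary}\label{cor:infty}
If $A_0=\infty$, then \eqref{eq:q} solves \eqref{eq:cNLS} only if $n\ge g$. For $g\ge2$, the locus \eqref{eq:restr} contains no arc of a $u_g$-line.
\end{corollary}

\begin{proof}
Suppose that $n<g$. Choose a monic polynomial $h$ of degree $g-1$ that vanishes at every $x(A_j)$. Then $z\,h(x)dx/2y$ has exactly one pole, which is simple. This is impossible, so (b) fails. An arc contained in \eqref{eq:restr} would give \eqref{eq:self} with $n=1$ on the whole complex line, and so would give (a).
\end{proof}

Thus the relations of \cite{M} are pointwise identities, which do not persist along the flow. With a finite base point the restriction disappears. The next corollary is the $\sigma$ function form of the Its--Kotlyarov solution.

\begin{corollary}\label{cor:scalar}
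Let $g\ge1$ and $b=\sqrt{f(a)}\ne0$. Let $A_0=(a,b)$ and $A_1=(a,-b)$, with $\xi=x-a$ at both points, and let a dot denote $d/da$. Put
\begin{gather*}
V_i=\frac{a^{i-1}}{2b},\qquad W=\dot V,\qquad
v=\int_{A_0}^{A_1}\nu,\qquad \tilde v=\int_{A_0}^{A_1}\nu^{\rm II},\\
\vartheta_1=-\ii s\Big(\frac{\dot b}{b}+V\cdot\tilde v\Big)
+\ii t\Big(\frac{\ddot b}{2b}-\frac{\dot b^2}{b^2}+W\cdot\tilde v\Big),
\end{gather*}
with both integrals along the same path. Then for every $u$ with $\sigma(u)\ne0$,
$$
q=\frac{\ee^{\vartheta_1}\sigma(u(s,t)+v)}{\cE(A_1,A_0)\,\sigma(u(s,t))},\qquad
q^*=\frac{\ee^{-\vartheta_1}\sigma(u(s,t)-v)}{\cE(A_1,A_0)\,\sigma(u(s,t))}
$$
solve \eqref{eq:cNLS} with $n=1$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:rel} with $z=1/(x-a)$ and $\gamma=0$. Integrating \eqref{eq:Klein} gives, up to additive constants,
$$
p=\frac{y+b}{2b(x-a)}-V\cdot\int_{A_0}^P\nu^{\rm II},\qquad
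r=\frac{\partial}{\partial a}\frac{y+b}{2b(x-a)}-W\cdot\int_{A_0}^P\nu^{\rm II}.
$$
The algebraic terms have constant coefficients $\dot b/2b$ and $\ddot b/4b-\dot b^2/2b^2$ at $A_0$, and they take the opposite values at $A_1$. Subtracting these constants gives $\vartheta(A_1)=\vartheta_1$.
\end{proof}

\section{The reality conditions}

From now on we fix a meromorphic function $z$ with simple poles $A_0,\dots,A_n$, and we take $\xi=1/z$ at each of them. Then $c_j=1$ and $\gamma=0$, so that
\begin{equation}\label{eq:int}
q_j=\psi(A_j),\quad q_j^*=\psi^*(A_j),\quad
q_jq_j^*=\Omega_{u(s,t)}(A_j),\quad U=\sum_jq_jq_j^*.
\end{equation}
We call this solution \emph{real of signature} $\varepsilon$ if there are constants $\mu_j>0$ such that $q_j^*=\varepsilon_j\mu_j^2\,\overline{q_j}$ for real $(s,t)$. In that case $\Psi_j=\mu_jq_j$ solves \eqref{eq:NLS}, and $|\Psi_j|^2=\varepsilon_jq_jq_j^*$.

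\subsection{Nonnegative differentials}
Suppose that $\rho$ is an antiholomorphic involution of $X$ with
\begin{equation}\label{eq:rho}
z\circ\rho=\bar z,\qquad \rho A_j=A_j\quad(j=0,\dots,n).
\end{equation}
There is at most one such $\rho$. Let $X_\RR$ be its fixed set. For a function $h$ we write $h^\rho=\overline{h\circ\rho}$, and we call a differential $\omega$ real if $\rho^*\omega=\bar\omega$. By uniqueness, $H\circ\rho=-H$.

Let $J_\RR$ be the set of $u\in J$ for which $\rho$ takes the divisor class of $L_u$ to that of $L_{-u}$. When $\sigma(u)\ne0$, this means $\rho\cD_u=\cD_{-u}$. In a real basis $\nu$, the vectors $V$ and $W$ are real, and $\rho$ acts on classes of degree zero by complex conjugation. Hence $J_\RR$ is invariant under $u\mapsto u(s,t)$ for real $(s,t)$.

\begin{lemma}\label{lem:conj}
Let $u\in J_\RR$, $\sigma(u)\ne0$ and $P\ne A_0$. There is a constant $C\neq0$ such that $\psi^*(\rho P)=C\,\overline{\psi(P)}$ for all real $(s,t)$ with $\sigma(u(s,t))\ne0$.
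\end{lemma}

\begin{proof}
By Lemma \ref{lem:nonzero}, there is a real point $(s_0,0)$ at which $\psi(P)$ and $\psi^*(\rho P)$ are finite and nonzero. Let $\Phi$ and $\Phi^*$ be $\psi$ and $\psi^*$ divided by their values at $(s_0,0)$. By Lemma \ref{lem:uniq}, they are meromorphic functions on $X\setminus\{A_0\}$. The functions $\Phi^\rho$ and $\Phi^*$ have the same divisor $\cD_{-u(s,t)}-\cD_{-u(s_0,0)}$. By \eqref{eq:exp}, their quotient tends to $1$ at $A_0$. Hence $\Phi^\rho=\Phi^*$, and we evaluate this at $\rho P$.
\end{proof}

The involution is called \emph{dividing} if $X\setminus X_\RR$ is disconnected. There are then two components, exchanged by $\rho$, and each has boundary $X_\RR$. Let $X_+$ be the one in which $\im\xi>0$ near $A_0$, and orient $X_\RR$ as its boundary. A local parameter $\eta$ at a point of $X_\RR$ is \emph{positive} if $\eta^\rho=\eta$ and $\im\eta>0$ in $X_+$. The sign of a real differential $\omega$ at that point is the sign of $\omega/d\eta$.

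\begin{definition}
For dividing $\rho$, let $\cC$ be the set of real differentials $\Omega$ that are holomorphic outside $A_0$, nonnegative on $X_\RR$, and of the form
$$
\Omega=\big(\xi^{-2}-U(\Omega)+O(\xi)\big)d\xi\quad\text{at }A_0 .
$$
This expansion defines the affine function $U(\Omega)$. Put
$$
\cT=\{u\in J_\RR:\ \sigma(u)\ne0,\ \Omega_u\in\cC\}.
$$
\end{definition}

The next lemma is a factorization of Fej\'er--Riesz type. The use of Stokes' theorem in it is classical for real curves; see \cite[Chapter VI]{Fay} and \cite{DN,Vi}.

\begin{lemma}\label{lem:C}
Let $\rho$ be dividing.
\begin{enumerate}
\item $\cC$ is compact and convex, and it contains an element $\Omega^\circ$ with no zero on $X_\RR$.
\item The map $u\mapsto\Omega_u$ sends $\cT$ onto $\cC$.
\item If $u\in\cT$, then $u(s,t)\in\cT$ for all real $(s,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A holomorphic differential has integral zero over $\partial X_+$. So if it is nonnegative on $X_\RR$, it vanishes.

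(1) The set $\cC$ is closed and convex in a real affine space of dimension $g$. By the preceding observation it contains no ray, so it is compact. The function $H$ vanishes on $X_\RR\setminus\{A_0\}$, and it is positive on $X_+$ by the maximum principle. By Hopf's lemma, $\Omega^\circ=2\ii\,\partial H$ is strictly positive on $X_\RR$, and it has the required pole.

(2) The zeros of $\Omega\in\cC$ on $X_\RR$ have even order. Hence $\dv\Omega=\cD+\rho\cD-2A_0$ for some effective divisor $\cD$ of degree $g$. Suppose that $h\in H^0(\cO(\cD-A_0))$. Then $hh^\rho\Omega$ is holomorphic and nonnegative on $X_\RR$, so $h=0$. Therefore $\cO(\cD-A_0)\cong L_u$ for some $u$ with $\sigma(u)\ne0$, and $L_{-u}\cong\cO(\rho\cD-A_0)$. Since $h^0(L_{\pm u}(A_0))=1$, we get $\cD_u=\cD$ and $\cD_{-u}=\rho\cD$. By \eqref{eq:Omega} and \eqref{eq:div}, $\Omega_u=\Omega$.

(3) The pairs $(\Omega,\cD)$ in (2) form a closed subset of $\cC\times S^gX$, and $\cT$ is its continuous image. So $\cT$ is compact. For any $u\in J_\RR$ with $\sigma(u)\ne0$, \eqref{eq:div} shows that $\Omega_u$ is real and has even order at each point of $X_\RR$. It therefore has one sign on each component of $X_\RR$, and these signs are locally constant in $u$. Thus $\cT$ is open and closed in $J_\RR$, which proves (3).
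\end{proof}

\subsection{Real and regular solutions}
We can now state the second main theorem.

\begin{theorem}\label{thm:real}
Let $\sigma(u)\ne0$ and $\varepsilon\in\{\pm1\}^n$. The following are equivalent.
\begin{enumerate}
\item[(a)] The solution \eqref{eq:int} is real of signature $\varepsilon$, and no $q_j(s,0)$ has a pole at a real $s$.
\item[(b)] There is a dividing involution $\rho$ satisfying \eqref{eq:rho}, the point $u$ lies in $\cT$, and $\varepsilon_j/z$ is a positive parameter at $A_j$ for $j=1,\dots,n$.
\end{enumerate}
In this case $\Psi$ is real-analytic and bounded on all of $\RR^2$.
\end{theorem}

\begin{proof}
Assume (b). By Lemma \ref{lem:C}, $\sigma(u(s,t))$ has no real zero. By Lemma \ref{lem:conj}, $q_j^*=C_j\overline{q_j}$ for a constant $C_j\ne0$. Since $C_j|q_j|^2=\Omega_{u(s,t)}(A_j)$, this constant is real and has the sign $\varepsilon_j$. Boundedness follows from the compactness of $\cC$.

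Now assume (a), and put $t=0$. We have $U=\partial_s^2\log\sigma(u-\ii sV)-B_0$, and $U=\sum q_jq_j^*$ has no real pole. Hence $\sigma(u-\ii sV)\ne0$ for all real $s$.

\emph{Step 1: the involution.} Lemma \ref{lem:uniq} gives
\begin{equation}\label{eq:Lax}
\begin{split}
\partial_s\psi&=\ii z\psi-\ii\sum_jq_jK(\cdot,A_j),\\
\partial_s\psi^*&=-\ii z\psi^*-\ii\sum_jq_j^*K(A_j,\cdot),
\end{split}
\end{equation}
because the poles at $A_0,\dots,A_n$ cancel in each equation. The quotients
$$
m_j=K(\cdot,A_j)/\psi,\qquad m_j^*=-K(A_j,\cdot)/\psi^*
$$
are meromorphic functions on $X$ that vanish at $A_0$. By \eqref{eq:Ks} and \eqref{eq:Lax},
\begin{equation}\label{eq:Ric}
\begin{split}
zm_j&=-q_j^*+\ii\partial_sm_j+m_j\sum_kq_km_k,\\
zm_j^*&=-q_j-\ii\partial_sm_j^*+m_j^*\sum_kq_k^*m_k^*.
\end{split}
\end{equation}
These equations determine the Taylor series in $\xi$ at $A_0$ recursively. Conjugate the first one and use $q_j^*=\varepsilon_j\mu_j^2\overline{q_j}$. We find that the series of $m_j$ with conjugated coefficients is the series of $\varepsilon_j\mu_j^2m_j^*$.

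Fix a real $s$ at which no $q_j$ vanishes. Among $A_0,\dots,A_n$, the functions $m_j$ and $m_j^*$ then have a pole exactly at $A_j$. So the map $(z,m_1,\dots,m_n):X\to(\PP^1)^{n+1}$ separates $A_0$ from all other points, and it is an immersion at $A_0$. Hence $z,m_1,\dots,m_n$ generate the function field $\CC(X)$. The same holds for $z,m_1^*,\dots,m_n^*$.

It follows that conjugation of the Laurent coefficients at $A_0$ is an antilinear involution of $\CC(X)$. It has the form $h\mapsto h^\rho$ for an antiholomorphic involution $\rho$ that fixes $A_0$, and
\begin{equation}\label{eq:mrho}
z^\rho=z,\qquad m_j^\rho=\varepsilon_j\mu_j^2m_j^* .
\end{equation}
Comparing poles gives $\rho A_j=A_j$.

At a point where $z$ is finite, the vector $(\psi,K(\cdot,A_1),\dots,K(\cdot,A_n))$ solves the linear system \eqref{eq:Ks}, \eqref{eq:Lax} in $s$. By Lemma \ref{lem:nonzero}, it is never the zero vector. Therefore $\cD_{u(s,0)}$ is the least common polar divisor of the $m_j$ outside $A_0,\dots,A_n$. Likewise $\cD_{-u(s,0)}$ is that of the $m_j^*$. By \eqref{eq:mrho}, $u(s,0)\in J_\RR$, and hence $u\in J_\RR$.

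\emph{Step 2: $\rho$ is dividing.} Let $P\notin X_\RR$, take $C$ from Lemma \ref{lem:conj}, and put $G(s)=\ii K(P,\rho P)/C$. By \eqref{eq:Ks} and Lemma \ref{lem:rec},
\begin{equation}\label{eq:G}
G'(s)=|\psi(P)|^2,\qquad |G(s)|=|C|^{-1}\ee^{2sH(P)}N(u-\ii sV).
\end{equation}
So $\im G$ is constant and, by Lemma \ref{lem:nonzero}, $\re G$ is strictly increasing. Thus $|G|$ is strictly monotone on some half-line $[s_*,\infty)$. If $H(P)=0$, the return times give $|G(s_*+s_k)|\to|G(s_*)|$, which is a contradiction. Hence $H$ has no zero on $X\setminus X_\RR$. It takes both signs there, so $\rho$ is dividing and $X_+=\{H>0\}$.

\emph{Step 3: positivity.} For $P\in X_+$, \eqref{eq:G} gives $G(-s_k)\to0$. Hence $G(0)=\int_{-\infty}^0|\psi(P)|^2ds>0$. At $s=0$ we obtain
$$
\frac{\psi(P)\psi^*(\rho P)}{\ii K(P,\rho P)}=\frac{|\psi(P)|^2}{G(0)}\ge0 .
$$
The left side does not depend on lifts or local parameters. Let $P$ tend to $P_0\in X_\RR\setminus\{A_0\}$, and let $\eta$ be a positive parameter there. Since $\ii K(P,\rho P)\sim1/(2\im\eta)$, the left side divided by $2\im\eta$ tends to $(\Omega_u/d\eta)(P_0)$. Thus $\Omega_u\in\cC$ and $u\in\cT$.

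Finally, $\Omega_{u(s,0)}(A_j)=\varepsilon_j|\Psi_j|^2$ is nonzero for some $s$. So $\varepsilon_j\xi$ is a positive parameter at $A_j$.
\end{proof}

\section{The amplitudes}

In this section $\rho$ is a dividing involution satisfying \eqref{eq:rho}, and $\varepsilon$ is the signature that it determines. By Theorem \ref{thm:real}, the real regular solutions attached to $(X,z,A_0)$ are exactly those with $u\in\cT$. By Lemma \ref{lem:C}, such solutions exist.

\subsection{The exact range}
Consider the meromorphic functions $w=w^\rho$ whose poles are simple and lie on $X_\RR$, and which have the expansion
$$
w=z+{\rm const}+\gamma(w)z^{-1}+O(z^{-2})\quad\text{at }A_0 .
$$
At every other pole $P$ write $w=c_P/\eta+O(1)$, with $\eta$ a positive parameter. Let $\cW_+$ be the set of such $w$ with all $c_P>0$, and let $\cW_-$ be the set with all $c_P<0$.

Our third main theorem describes the amplitudes without any transcendental function.

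\begin{theorem}\label{thm:range}
Let $\Psi$ range over the real regular solutions attached to $(X,z,A_0)$, and let $(s,t)$ range over $\RR^2$.
\begin{enumerate}
\item The set of values of $(|\Psi_1|^2,\dots,|\Psi_n|^2)$ is the compact convex set
$$
\big\{\big(\varepsilon_1\Omega(A_1),\dots,\varepsilon_n\Omega(A_n)\big):\ \Omega\in\cC\big\}.
$$
\item The set of values of $\sum_j\varepsilon_j|\Psi_j|^2$ is the interval
$$
\Big[\max_{w\in\cW_+}\gamma(w),\ \min_{w\in\cW_-}\gamma(w)\Big].
$$
Both extrema are attained by functions of degree at most $g+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from \eqref{eq:int} and Lemma \ref{lem:C}. In the same way, the set in (2) is the compact interval $U(\cC)$. The residue theorem for $w\Omega$ gives
\begin{equation}\label{eq:dual}
U(\Omega)=\gamma(w)+\sum_Pc_P\frac{\Omega}{d\eta}(P).
\end{equation}
Hence $U\le\gamma(w)$ on $\cC$ for $w\in\cW_-$, and $U\ge\gamma(w)$ on $\cC$ for $w\in\cW_+$.

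Let $\Omega_*$ maximize $U$ on $\cC$, and let $\Sigma$ be its set of zeros on $X_\RR$. These zeros have even order, so $|\Sigma|\le g$. Let $\omega$ be a real holomorphic differential that is strictly positive on $\Sigma$. Then $\Omega_*+\tau\omega\in\cC$ for small $\tau>0$. Since
$$
U(\Omega_*+\tau\omega)=U(\Omega_*)-\tau\,\omega(A_0),
$$
we get $\omega(A_0)\ge0$. The same conclusion holds if $\omega$ is only nonnegative on $\Sigma$, as we see by adding a small positive multiple of $\Omega^\circ-\Omega_*$.

By Farkas' lemma there are $d_P\ge0$ such that
$$
\omega(A_0)=\sum_{P\in\Sigma}d_P\frac{\omega}{d\eta}(P)
$$
for all real holomorphic $\omega$, and hence for all holomorphic $\omega$. This is the residue criterion for the existence of a function $w$ with principal parts $1/\xi$ at $A_0$ and $-d_P/\eta$ at $P\in\Sigma$. After replacing $w$ by $(w+w^\rho)/2$, we have $w\in\cW_-$ and $\deg w\le g+1$. By \eqref{eq:dual}, $\gamma(w)=U(\Omega_*)$.

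For a minimizer the same argument gives $\omega(A_0)\le0$. It produces the principal parts $+d_P/\eta$, and so a function in $\cW_+$.
\end{proof}

In the situation of Section 2, the extremal functions are $\zeta(v)-\zeta(v-\omega')$ and $\zeta(v)-\zeta(v-\omega'-\omega'')$, up to constants. They correspond to the end points $e_1$ and $e_2$.

\subsection{The focusing case}
The last main theorem gives a bound that depends only on the branching of $z$.

\begin{theorem}\label{thm:bound}
Suppose that all $\varepsilon_j=1$. Then $z$ has no real critical value, and every real regular solution attached to $(X,z,A_0)$ satisfies \eqref{eq:bound}. In particular, if all ramification points of $z$ are simple, then
$$
\sum_{j=1}^n|\Psi_j(s,t)|^2\le\frac14\Big(\sum_{\im E>0}\im E\Big)^2 .
$$
\end{theorem}

\begin{proof}
Near each $A_j$ we have $\im z<0$ in $X_+$, and $\im z=0$ on the rest of the boundary. By the maximum principle, $\im z<0$ on $X_+$. Hence $z^{-1}(\RR\cup\{\infty\})=X_\RR$, and by Hopf's lemma $-dz$ is strictly positive on $X_\RR$. This proves the first assertion.

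The intensities depend only on $u(s,t)\in\cT$, and the points $(s,t)$ at which no $q_j$ vanishes are dense. So it suffices to prove \eqref{eq:bound} at $s=t=0$, assuming that all $q_j\ne0$ there. With the functions $m_j$ from the proof of Theorem \ref{thm:real}, put
$$
h_0=1,\qquad h_j=m_j/\mu_j\quad(j=1,\dots,n).
$$
By \eqref{eq:mrho}, $h_j^\rho=\mu_jm_j^*$.

\emph{Step 1: orthogonality.} For $0\le j,k\le n$, the differential $h_jh_k^\rho\,\Omega_u$ is a constant multiple of $S_u(\cdot,A_j)S_u(A_k,\cdot)$. If $j\ne k$, its only poles are simple ones at $A_j$ and $A_k$. If $j=k$, its only pole is at $A_j$, with leading term $\xi^{-2}d\xi$. Its trace under $z$ is holomorphic on $\CC$ and differs from $-\delta_{jk}dz$ by a differential with at most a simple pole at $\infty$. So the trace equals $-\delta_{jk}dz$.

For a unit vector $a\in\CC^{n+1}$ put $h_a=\sum a_jh_j$. We conclude that
\begin{equation}\label{eq:orth}
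\sum_{z(P)=Z}|h_a(P)|^2\,\Big|\frac{\Omega_u}{dz}(P)\Big|=1\qquad(Z\in\RR).
\end{equation}

\emph{Step 2: a subharmonic function.} Take the differential of the third kind with residue divisor $\cD_u-\rho\cD_u$ and imaginary periods. Let $\phi$ be the real part of its integral from $A_0$. Then $\phi+\phi\circ\rho$ is harmonic on $X$ and vanishes at $A_0$. It is therefore zero, and $\phi=0$ on $X_\RR$. Put
$$
\Lambda=\Big|\frac{\Omega_u}{dz}\Big|\ee^{\phi},\qquad
N_a(Z)=\sum_{z(P)=Z}|h_a(P)|^2\Lambda(P).
$$

Consider a point other than the $A_j$, with multiplicities $d$ in $\cD_u$ and $d'$ in $\rho\cD_u$. There $|\Omega_u|\ee^\phi$ vanishes to order $(d+d')+(d-d')=2d$, while $h_a$ has a pole of order at most $d$. At $A_j$ with $j\ge1$, $\Lambda$ vanishes to order two and $h_a$ has at most a simple pole. At $A_0$, $\Lambda=1$ and $h_a$ is regular. Hence, away from the ramification points, $|h_a|^2\Lambda$ is locally the squared modulus of a holomorphic function. So $N_a$ is continuous and $\log N_a$ is subharmonic on $\PP^1$ outside the critical values. At a critical value $E$, the factor $1/|dz|$ gives
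$$
N_a(Z)=O\big(|Z-E|^{-(1-1/m_E)}\big).
$$

It follows that
$$
\log N_a(Z)+\sum_{\im E>0}\Big(1-\frac1{m_E}\Big)\log\Big|\frac{Z-E}{Z-\bar E}\Big|
$$
is bounded above near each $E$, and so extends to a subharmonic function on the upper half plane. By \eqref{eq:orth} it vanishes on $\RR\cup\{\infty\}$. It is therefore nonpositive. The same argument applies in the lower half plane, since $m_{\bar E}=m_E$. Taking $Z=\pm\ii T$ with $T\to+\infty$, we obtain
\begin{equation}\label{eq:growth}
\log N_a(\pm\ii T)\le\frac{2\fb}{T}+O(T^{-2}).
\end{equation}

\emph{Step 3: expansion at infinity.} For small $\xi$, let $P_i(\xi)$ be the point near $A_i$ with $z=1/\xi$. Write $\Lambda(P_i(\xi))=|l_i(\xi)|^2$ with $l_i$ holomorphic, and put
$$
M_{ij}(\xi)=l_i(\xi)\,h_j(P_i(\xi)),\qquad 0\le i,j\le n .
$$
The matrix $M$ is holomorphic, and $N_a(1/\xi)=\|M(\xi)a\|^2$. By \eqref{eq:orth}, $M(\xi)$ is unitary for real $\xi$.

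The matrix $M(0)$ is diagonal. Indeed, $h_j(A_0)=0$ for $j\ge1$. For $i\ge1$ we have $l_i(0)=0$, and only $h_i$ has a pole at $A_i$. We may thus choose the phases of the $l_i$ so that
$$
M(\xi)=1+\ii\xi Q+O(\xi^2),
$$
and then $Q$ is Hermitian. It follows that $N_a(\pm\ii T)=1\pm2\langle Qa,a\rangle/T+O(T^{-2})$. By \eqref{eq:growth}, $|\langle Qa,a\rangle|\le\fb$ for every unit vector $a$, so $\|Q\|\le\fb$.

By \eqref{eq:Ric}, $h_j=-(q_j^*/\mu_j)\xi+O(\xi^2)$ at $A_0$. Hence $|Q_{0j}|=|\Psi_j|$ for $j\ge1$, and
$$
\sum_{j=1}^n|\Psi_j|^2\le\sum_{j=0}^n|Q_{0j}|^2\le\|Q\|^2\le\fb^2 .
$$
This is \eqref{eq:bound}.
\end{proof}

The matrix $M$ is a normalization of the matrix of Szeg\H o kernels with which Korotkin \cite{Ko} solved Riemann--Hilbert problems with quasi-permutation monodromy. The proofs for $n=1$ in \cite{BT,W19} are different: they classify the critical points of the amplitude.

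\subsection{Hyperelliptic curves}
For hyperelliptic curves without real branch points the maximum has a closed form, for every number of components and every signature.

\begin{corollary}\label{cor:hyp}
Let $X$ be the curve $Y^2=R(k)=\prod_{i=0}^g(k-E_i)(k-\bar E_i)$, with distinct $E_i$ in the upper half plane and $\rho(k,Y)=(\bar k,\bar Y)$. Let $A_0$ be the point at infinity where $Y\sim k^{g+1}$. Let $z=z^\rho$ have simple poles $A_0,\dots,A_n\in X_\RR$, and suppose that $k=z+{\rm const}+\gamma(k)z^{-1}+\cdots$ at $A_0$. Then, over all real regular solutions attached to $(X,z,A_0)$,
$$
\max\sum_{j=1}^n\varepsilon_j|\Psi_j|^2=\gamma(k)+\frac14\Big(\sum_{i=0}^g\im E_i\Big)^2 .
$$
\end{corollary}

\begin{proof}
Here $X_+=\{\im k<0\}$, and the functions $z$ and $k$ define the same set $\cC$. Let $U_k$ be the function $U$ formed with the parameter $1/k$. Computing the residue of $k\Omega$ at $A_0$ in both parameters gives $U=\gamma(k)+U_k$. Theorem \ref{thm:bound}, applied to $k$, gives $U_k\le\frac14(\sum\im E_i)^2$ on $\cC$.

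Write $\prod(k-E_i)=R_1(k)+\ii R_2(k)$ with real polynomials $R_1,R_2$. Then $R=R_1^2+R_2^2$ and $R_2=-(\sum\im E_i)k^g+\cdots$. The differential $-\frac12(1+R_1/Y)\,dk$ is nonnegative on $X_\RR$ and regular at the second point at infinity. At $A_0$ it equals
$$
-\Big(1-\frac{(\sum\im E_i)^2}{4k^2}+O(k^{-3})\Big)dk .
$$
So it lies in $\cC$ and attains the bound for $U_k$.
\end{proof}

\begin{corollary}\label{cor:sharp}
For every $n\ge1$ and every $c<1$, there is a real regular focusing solution with $n$ components, none identically zero, such that $\sum_j|\Psi_j|^2>c\,\fb^2$ at some point.
\end{corollary}

\begin{proof}
Take $g=1$ in Corollary \ref{cor:hyp}, and choose distinct finite points $P_1,\dots,P_{n-1}\in X_\RR$ with $Y<0$. The differential $-dk/Y$ is positive at $A_0$ and negative at each $P_l$. By the residue criterion, there is a real function $w_l$ with simple poles only at $A_0$ and $P_l$, such that $w_l=k+O(1)$ at $A_0$ and $c_{P_l}>0$. For $\tau>0$ put
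$$
z_\tau=\frac{k+\tau\sum_lw_l}{1+(n-1)\tau}.
$$
This function has $n+1$ simple poles and focusing signature. The coefficient $\gamma(k)$, taken with respect to $z_\tau$, tends to $0$ as $\tau\to0$.

The function $z_\tau$ has $2n+2$ ramification points. Four of them are simple and tend to those of $k$. Near each $P_l$ there are two more, at a distance of exact order $\sqrt\tau$, and their critical values tend to the real number $k(P_l)$. Hence $\fb\to\frac12(\im E_0+\im E_1)$. By Corollary \ref{cor:hyp}, the maximal amplitude has the same limit.
\end{proof}

\begin{remark}
Theorem \ref{thm:range} concerns the whole family of solutions attached to $(X,z,A_0)$. If the orbit $u(s,t)$ is dense in $\cT$, the values of that single solution are dense in the sets described there. For a fixed curve with $n\ge2$ we do not claim that \eqref{eq:bound} is attained; the exact maximum is the one in Theorem \ref{thm:range}. We have treated smooth curves only, and we have not found a closed bound like \eqref{eq:bound} for the other signatures on a general curve.
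\end{remark}

\end{document}
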